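\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathds{1}}
\newcommand{\xcyc}{\chi_{cyc}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
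\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spe}{sp}

\title{Tame root numbers of abelian varieties by a cyclotomic recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bisatt expressed the local root number of an abelian variety with tame reduction in terms of Jacobi symbols, one for each cyclotomic factor of the characteristic polynomial of inertia. We give a short proof of his formula. Induction from a ramified extension of prime degree $l$ substitutes $X^l$ for $X$ in this polynomial, so the contributions of the cyclotomic factors satisfy a recursion. Its initial values come from Euler's criterion. The argument needs neither the classification of self-dual representations nor the theorem of Fr\"ohlich and Queyrut.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a global field $\KK$. Its Mordell--Weil rank is hard to compute, but the conjecture of Birch and Swinnerton-Dyer suggests that the parity of the rank can be found from local data. The relevant invariant is the global root number $W(A/\KK)$, the product of the local root numbers over all places of $\KK$.

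\begin{conj}[Parity Conjecture]
The rank of $A(\KK)$ is even if and only if $W(A/\KK)=1$.
\end{conj}

Using this prediction requires formulae for the local root numbers. For elliptic curves in residue characteristic at least $5$ these are due to Rohrlich, whose result for potentially good reduction reads as follows.

\begin{theorem}[{\cite[Theorem 2]{Roh96}}]
Let $E$ be an elliptic curve with potentially good reduction over a finite extension of $\Q_p$ with residue field $\F_q$, where $p\geqslant 5$. According as inertia acts on the Tate module through a group of order $1,2,3,4$ or $6$, the root number of $E$ is $1$, $\leg{-1}{q}$, $\leg{-3}{q}$, $\leg{-2}{q}$ or $\leg{-1}{q}$.
\end{theorem}

Building on work of Sabitova \cite{Sab07}, Bisatt \cite[Theorem 1.4]{Bis19} extended Rohrlich's formulae to all abelian varieties with tame reduction. His theorem has since been used to compute root numbers of hyperelliptic curves \cite{Bis,BBB}. The purpose of this paper is to give it a simpler proof.

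The only earlier proof that we know is the original one \cite[\S\S3--4 and Appendix A]{Bis19}. It sorts the irreducible summands of the $\ell$-adic representation into dual pairs, orthogonal summands and symplectic summands, and evaluates the last two kinds by the theorem of Fr\"ohlich and Queyrut \cite{FQ73}. The summands are then regrouped and twisted into symplectic blocks. Finally, conditions on the $2$-adic valuations of numbers $q^n\pm1$ are converted into Jacobi symbols, by cases according to the position of $q$ in $(\Z/e\Z)^\times$. None of these steps occurs below. We replace them with one recursion and one congruence.

\subsection{Notation}

We keep close to the notation of \cite{Bis19}. Representations are complex and finite dimensional, and inertia has finite image in a Weil representation.

\medskip
\noindent\begin{tabular}{l p{0.78\linewidth}}
$K$ & a non-Archimedean local field, with integers $\OO_K$ and uniformiser $\pi_K$,\\
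$\F_q$ & its residue field, of characteristic $p$,\\
$\WW_K$, $I$ & the Weil group of $K$ and its inertia subgroup,\\
$F$, $\iota$ & a geometric Frobenius, and an element of $I$ which topologically generates the tame quotient of $I$,\\
$\xcyc$ & the unramified character with $\xcyc(F)=q^{-1}$,\\
$P_\rho$ & $=\det(X-\rho(\iota))$, for a tame Weil representation $\rho$,\\
$\Phi_e$ & the $e$th cyclotomic polynomial, of degree $\varphi(e)$,\\
$\leg{*}{*}$ & the Jacobi symbol,\\
$a\sim b$ & means that $a/b$ is a positive real number,\\
$\rho_B$, $\rho_T$ & the potentially good and toric parts of the representation of an abelian variety $A/K$ (Fact \ref{decomp}),\\
$\langle\one,\rho_T\rangle$ & the multiplicity of the trivial representation in $\rho_T$.
\end{tabular}
\medskip

We say that $A/K$ has \emph{tame reduction} if it becomes semistable over a tamely ramified extension. In that case we define integers $m_e$ by
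\[
P_{\rho_B}=\Phi_1^{2m_1}\,\Phi_2^{2m_2}\prod_{e\geqslant3}\Phi_e^{m_e},
\]
and we let $m_T$ be the exponent of $\Phi_2=X+1$ in $P_{\rho_T}$. Tameness forces $m_e=0$ if $p\mid e$, and $m_T=0$ if $p=2$. Factors with exponent zero are always to be omitted.

\subsection{Statement of results}

We prove Bisatt's theorem with its original hypotheses. In particular, $p=2$ is allowed.

\begin{theorem}[=Theorem \ref{rootno}]\label{main}
If the abelian variety $A/K$ has tame reduction, then
\[
W(A/K)=\Bigl(\prod_{e\geqslant1}W_{q,e}^{m_e}\Bigr)(-1)^{\langle\one,\rho_T\rangle}\,W_{q,2}^{m_T}.
\]
Here, with $l$ denoting an odd prime and $k\geqslant 1$,
\[
W_{q,e}=\begin{cases}
\leg{q}{l} & \text{if } e=l^k;\\[4pt]
\leg{-1}{q} & \text{if } e=2, \text{ or } e=2l^k \text{ with } l\equiv3\bmod4;\\[4pt]
\leg{-2}{q} & \text{if } e=4;\\[4pt]
\leg{2}{q} & \text{if } e=2^k \text{ with } k\geqslant3;\\[4pt]
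\ 1 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

The proof has three steps. First, each factor $\Phi_e$ contributes a number $w_e$, defined by Gauss sums, which involves only the residue field (Lemma \ref{poly}). Secondly, $K(\pi_K^{1/l})$ has the same residue field as $K$, and induction from it turns $\Phi_e(X)$ into $\Phi_e(X^l)$. This expresses $w_{el}$ through $w_e$ and $w_l$ (Lemma \ref{rec}). Thirdly, for an odd prime $l$ the product of Gauss sums defining $w_l$ is $\pm q^{(l-1)/2}$ and is congruent to $1$ modulo $l$, so that $w_l=\leg{q}{l}$ (Lemma \ref{prime}).

\begin{remark}
The tools are classical, and our contribution is to observe that together they give the whole formula. The modified $\varepsilon$-factor that we use, and its expression by Gauss sums, are Deligne's \cite[\S5]{Del73}. Lemma \ref{rec} is a form of the Hasse--Davenport product relation \cite{DH35}, whose link with inductivity is well known. For odd $l$, the number $w_l$ is the Langlands constant of $K(\pi_K^{1/l})/K$, and its value is known (see \cite{BH05} and \cite[\S5.3]{IT}); we prove what we need. Congruences between local constants are developed in \cite[\S6]{Del73}, and were used to determine root numbers of elliptic curves in \cite{dLR}. The toric contribution was first computed by Rohrlich \cite[Proposition 6]{Roh96}; here it comes out of the same calculation as the rest.
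\end{remark}

\section{Background on $\varepsilon$-factors and the $\ell$-adic representation}

We identify characters of $\WW_K$ and of $K^\times$ by the Artin map, normalised so that $F$ corresponds to a uniformiser. On $\OO_K^\times$, a tame character factors through $\F_q^\times$, and the image of $\iota$ generates $\F_q^\times$.

An additive character $\psi$ of $K$ has \emph{level one} if it is trivial on $\pi_K\OO_K$ but not on $\OO_K$. It then induces a non-trivial \emph{residual character} $\psi_0$ of $\F_q$. Fix such a $\psi$. If $L/K$ is a finite tame extension with ramification index $d$, then $\psi_L=\psi\circ\Tr_{L/K}$ has level one, with residual character $x\mapsto\psi_0(d\Tr x)$, where $\Tr$ is the trace between the residue fields. On every local field we use the Haar measure giving the maximal ideal volume $1$. With these choices, the basic properties of $\varepsilon$-factors are the following.

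\begin{theorem}[{\cite[\S\S4--5]{Del73}, \cite[\S\S3.2, 3.4]{Tat79}}]\label{props}
The constants $\varepsilon(\rho,\psi)\in\mathbb{C}^\times$ of Weil representations satisfy:
\begin{enumerate}
\item $\varepsilon(\rho,\psi)$ is multiplicative in short exact sequences.
\item A tame character $\chi$ has $\varepsilon(\chi,\psi)=\sum_{x\in\F_q^\times}\chi^{-1}(x)\psi_0(x)$ if it is ramified, and $\varepsilon(\chi,\psi)=\chi(F)^{-1}$ if it is not.
\item $\varepsilon(\Ind_{L/K}\sigma,\psi)=\varepsilon(\sigma,\psi_L)$ for a virtual representation $\sigma$ of $\WW_L$ of dimension $0$.
\item For $a\in\OO_K^\times$, replacing $\psi(x)$ by $\psi(ax)$ multiplies $\varepsilon(\rho,\psi)$ by $(\det\rho)(a)$.
\end{enumerate}
\end{theorem}

The two cases in (ii) merge if we pass to
\[
G(\rho,\psi)=(-1)^{\dim\rho}\,\varepsilon(\rho,\psi)\det(-F\mid\rho^I),
\]
which is Deligne's $\varepsilon_0$ up to sign. This again satisfies (i) and (iv), and for every tame character $\chi$ we have
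\begin{equation}\label{gauss}
G(\chi,\psi)=-\sum_{x\in\F_q^\times}\chi^{-1}(x)\psi_0(x).
\end{equation}
In particular $G=1$ on all unramified representations. Property (iii) also persists, because $\det(-F\mid\rho^I)$ is the leading coefficient of the Euler polynomial $\det(1-tF\mid\rho^I)$, and local $L$-factors are invariant under induction. Applying it to $\sigma-(\dim\sigma)\one$ gives, for any representation $\sigma$ of $\WW_L$,
\begin{equation}\label{ind}
G(\Ind_{L/K}\sigma,\psi)=G(\Ind_{L/K}\one,\psi)^{\dim\sigma}\,G(\sigma,\psi_L).
\end{equation}

\begin{definition}\label{defW}
Let $\rho_A=(V,N)$ be the complex Weil--Deligne representation attached to the first $\ell$-adic cohomology of an abelian variety $A/K$, for $\ell\neq p$. The \emph{root number} is the complex number of absolute value $1$ such that
\[
W(A/K)\sim\varepsilon(V,\psi)\det\bigl(-F\mid V^I/(\ker N)^I\bigr).
\]
It does not depend on the additive character or on the Haar measure (see \cite[\S11]{Roh94}).
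\end{definition}

About $A$ we use only the following standard description, which is already needed to state Theorem \ref{main}. It comes from Raynaud's uniformisation and the Weil pairing; see \cite[\S1, Proposition 1.10]{Sab07}, and \cite[Th\'eor\`eme 4.3]{Gro72} for the integrality.

\begin{fact}\label{decomp}
We have $\rho_A\cong\rho_B\oplus(\rho_T\otimes\xcyc^{-1}\otimes\spe(2))$, where $\rho_B$ is a Weil representation with $\rho_B\otimes\xcyc^{1/2}$ symplectic, and $\rho_T$ has finite image contained in some $\GL_r(\Z)$. Thus
\[
V\cong\rho_B\oplus\rho_T\oplus(\rho_T\otimes\xcyc^{-1}),\qquad \ker N\cong\rho_B\oplus\rho_T.
\]
If $A/K$ has tame reduction, then $V$ is tame, and $P_{\rho_B}$ and $P_{\rho_T}$ lie in $\Z[X]$. They are therefore products of polynomials $\Phi_e$ with $p\nmid e$.
\end{fact}

\section{Tame Weil representations}

Throughout this section $e$ is a positive integer prime to $p$, and $f$ is the order of $q$ modulo $e$.

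\subsection{Reduction to cyclotomic polynomials}

For a character $\chi$ of $\F_{q^f}^\times$ put
\[
g(\chi)=-\sum_{x\in\F_{q^f}^\times}\chi^{-1}(x)\,\psi_0(\Tr x).
\]
Recall that $g(\chi^q)=g(\chi)$, that $\overline{g(\chi)}=\chi(-1)g(\chi^{-1})$, and that $|g(\chi)|=q^{f/2}$ for $\chi\neq\one$.

\begin{definition}
The characters of $\F_{q^f}^\times$ of order $e$ form $\varphi(e)/f$ orbits under $\chi\mapsto\chi^q$. Taking one $\chi$ from each orbit, set
\[
G_e=\prod_\chi g(\chi),\qquad w_e=G_e/|G_e|.
\]
For a polynomial $P=\prod_e\Phi_e^{n_e}$, set $w(P)=\prod_e w_e^{n_e}$.
\end{definition}

Note that $w_1=1$, and that these numbers depend on $K$ and $\psi$ only through $\F_q$ and $\psi_0$.

\begin{lemma}\label{poly}
If $\rho$ is a tame Weil representation with $P_\rho\in\Z[X]$, then $G(\rho,\psi)\sim w(P_\rho)$. Moreover, each $\Phi_e$ is equal to $P_\rho$ for some such $\rho$.
\end{lemma}

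\begin{proof}
Let $\theta$ be a composition factor of $\rho$, and let $\zeta$ be an eigenvalue of $\theta(\iota)$, of order $e$. Let $K_f/K$ be unramified of degree $f$. As $F^{-1}\iota F$ acts as $\iota^q$, the element $F$ carries the $\zeta$-eigenspace to the $\zeta^q$-eigenspace. So the $\zeta$-eigenspace contains a line stable under $F^f$, on which $\WW_{K_f}$ acts by a tame character $\chi$. The translates of this line by $1,F,\dots,F^{f-1}$ have the distinct eigenvalues $\zeta,\zeta^q,\dots,\zeta^{q^{f-1}}$ and span a subrepresentation. Hence $\theta=\Ind_{K_f/K}\chi$. Since $\Ind_{K_f/K}\one$ is unramified, \eqref{ind} and \eqref{gauss} give $G(\theta,\psi)=g(\chi)$.

The image of $\iota$ generates $\F_{q^f}^\times$, so $\chi\mapsto\chi(\iota)$ identifies the characters of $\F_{q^f}^\times$ of order $e$ with the roots of $\Phi_e$. If $P_\rho=\prod\Phi_e^{n_e}$, each orbit of such characters therefore arises from exactly $n_e$ composition factors, and $G(\rho,\psi)=\prod G_e^{n_e}$.

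For the last assertion, extend one $\chi$ from each orbit to a tame character of $K_f^\times$, and take the direct sum of the $\Ind_{K_f/K}\chi$.
\end{proof}

\subsection{The recursion}

\begin{lemma}\label{rec}
For every prime $l\neq p$,
\[
w\bigl(\Phi_e(X^l)\bigr)=w_l^{\varphi(e)}\,w_e\cdot\begin{cases}\leg{l}{q}&\text{if } e=2,\\[2pt] \ 1&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The field $L=K(\pi_K^{1/l})$ has residue field $\F_q$, and $\iota^l$ topologically generates its tame inertia group. Choose a tame representation $\sigma$ of $\WW_L$ on which $\iota^l$ has characteristic polynomial $\Phi_e$. The additive character $x\mapsto\psi_L(x/l)$ has residual character $\psi_0$. So Lemma \ref{poly} over $L$, together with Theorem \ref{props}(iv), gives
\[
G(\sigma,\psi_L)\sim w_e\cdot(\det\sigma)(l).
\]
The product of the roots of $\Phi_e$ is $-1$ for $e=2$, and $1$ otherwise. Thus $\det\sigma$ induces the quadratic character of $\F_q^\times$ for $e=2$, and the trivial character otherwise. Accordingly $(\det\sigma)(l)$ is $\leg{l}{q}$ or $1$.

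Now $\iota$ permutes the summands of $\Ind_{L/K}\sigma=\bigoplus_{j=0}^{l-1}\iota^j\sigma$ cyclically, so its characteristic polynomial there is $\Phi_e(X^l)$. On $\Ind_{L/K}\one$ it is likewise $X^l-1=\Phi_1\Phi_l$. By Lemma \ref{poly} over $K$, the claim is \eqref{ind} divided by its absolute value.
\end{proof}

\subsection{Jacobi symbols}

The recursion is started by the values at primes.

\begin{lemma}\label{prime}
If $p\neq2$, then $w_2^2=\leg{-1}{q}$. If $l\neq p$ is an odd prime, then $w_l=\leg{q}{l}$.
\end{lemma}

\begin{proof}
We have $G_2=g(\chi)$ for the quadratic character $\chi$ of $\F_q^\times$, so $w_2^2=G_2/\overline{G_2}=\chi(-1)$.

A character $\chi$ of odd order $l$ has $\chi(-1)=1$, so complex conjugation permutes the factors of $G_l$. Hence $G_l$ is real, $w_l=\pm1$, and $G_l=w_l\,q^{(l-1)/2}$ is an integer. Modulo a prime above $l$ in the ring generated by the $lp$-th roots of unity, every value of $\chi$ is $1$, and so
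\[
g(\chi)\equiv-\sum_{x\neq0}\psi_0(\Tr x)=1.
\]
Therefore $w_l\,q^{(l-1)/2}\equiv1\bmod l$, and Euler's criterion gives $w_l=\leg{q}{l}$.
\end{proof}

\begin{proposition}\label{table}
We have $w_e=W_{q,e}$ for all $e\neq2$ prime to $p$, and $w_2^2=W_{q,2}$ if $p\neq 2$.
\end{proposition}

\begin{proof}
The cases $e=1,2$ have been dealt with. For a prime $l$, the polynomial $\Phi_n(X^l)$ is $\Phi_{nl}$ if $l\mid n$, and $\Phi_{nl}\Phi_n$ if $l\nmid n$. For $n\geqslant3$ the degree $\varphi(n)$ is even, so Lemmas \ref{rec} and \ref{prime} give, for indices prime to $p$,
\[
w_{nl}=\begin{cases}w_n&\text{if } l\mid n\\ 1&\text{if } l\nmid n\end{cases}\quad(l\text{ odd}),
\qquad\quad
w_{2n}=\leg{-1}{q}^{\varphi(n)/2}\cdot\begin{cases}w_n&\text{if } 2\mid n\\ 1&\text{if } 2\nmid n.\end{cases}
\]
Every $e\geqslant3$ has one of the following four forms, where $l$ is an odd prime and $k\geqslant1$.
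\begin{enumerate}
\item If $e=l^k$, then $w_e=w_l=\leg{q}{l}$.
\item If $e=2l^k$, then $w_e=\leg{-1}{q}^{(l-1)/2}$.
\item If $e=nl^k$ with $n\geqslant3$ and $l\nmid n$, then $w_e=w_{nl}=1$.
\item Suppose $e$ is a power of $2$. As $\Phi_4(X)=\Phi_2(X^2)$, Lemma \ref{rec} gives $w_4=w_2^2\leg{2}{q}=\leg{-2}{q}$. Then $w_8=\leg{-1}{q}w_4=\leg{2}{q}$, and $w_8=w_{16}=w_{32}=\cdots$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
We did not need Lemma \ref{rec} for $e=2$ and $l$ odd. That case reads $w_{2l}=\leg{q}{l}\leg{l}{q}$, and its agreement with (ii) is the law of quadratic reciprocity.
\end{remark}

\section{Abelian varieties with tame reduction}

The potentially good and toric parts can now be treated together.

\begin{theorem}\label{rootno}
If the abelian variety $A/K$ has tame reduction, then, with $W_{q,e}$ as in Theorem \ref{main},
\[
W(A/K)=\Bigl(\prod_{e\geqslant1}W_{q,e}^{m_e}\Bigr)(-1)^{\langle\one,\rho_T\rangle}\,W_{q,2}^{m_T}.
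\]
\end{theorem}

\begin{proof}
Since $\dim V$ is even, Definition \ref{defW} and Fact \ref{decomp} give
\[
W(A/K)\sim\frac{G(V,\psi)}{\det(-F\mid\rho_B^I)\,\det(-F\mid\rho_T^I)}.
\]
We have $P_V=P_{\rho_B}P_{\rho_T}^2$. By Proposition \ref{table}, $w_e^2=1$ for $e\neq2$, so Lemma \ref{poly} and the same proposition yield
\[
G(V,\psi)\sim w(P_{\rho_B})\,w(P_{\rho_T})^2=\Bigl(w_2^{2m_2}\prod_{e\geqslant3}w_e^{m_e}\Bigr)w_2^{2m_T}=\Bigl(\prod_{e\geqslant1}W_{q,e}^{m_e}\Bigr)W_{q,2}^{m_T}.
\]

As $I$ acts through a finite group, the symplectic form on $\rho_B\otimes\xcyc^{1/2}$ stays non-degenerate on the $I$-invariants. The operator $-F$ preserves this form, so it has determinant $1$ there. Hence $\det(-F\mid\rho_B^I)\sim1$.

Finally, $F$ acts on $\rho_T^I$ by a real matrix of finite order. Each eigenvalue $-1$, and each conjugate pair of non-real eigenvalues, contributes $1$ to $\det(-F)$. Each eigenvalue $1$ contributes $-1$. Thus $\det(-F\mid\rho_T^I)=(-1)^{\langle\one,\rho_T\rangle}$, which completes the proof.
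\end{proof}

\section{Two examples}

We compare the values found above with a direct calculation of the Gauss sums.

\begin{example}
Take $q=2$ and $e=3$. The elements of $\F_4^\times$ have traces $0,1,1$. Writing $\zeta$ for a primitive cube root of unity, we get $G_3=-(1-\zeta-\zeta^2)=-2$. This is $1$ modulo $3$, and $w_3=-1=\leg{2}{3}$, as in Lemma \ref{prime}.
\end{example}

\begin{example}
The genus two Jacobian of conductor $13^4$ studied in \cite[\S5]{Bis19} has $P_V=\Phi_8$ over $\Q_{13}$. The recursion gives in turn $w_2^2=1$, $w_4=\leg{2}{13}=-1$ and $w_8=-1$, so its root number at $13$ is $-1$. Directly, the characters of $\F_{169}^\times$ of order $8$ form two orbits, represented by $\chi$ and $\chi^{-1}$. Since $-1$ is the $84$th power of a generator of $\F_{169}^\times$, we find $G_8=g(\chi)g(\chi^{-1})=169\,\chi(-1)=-169$.
\end{example}

\end{document}
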